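\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Bumps in the distribution of roots of the derivative]
{Oscillation and multiple bumps in the distribution of roots of the
derivative of characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Due\~nez, Farmer, Froehlich, Hughes, Mezzadri and Phan observed an
unexplained second bump in the radial density $Q(s)$ of the critical
points of random unitary characteristic polynomials. We find the
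complete expansion of $Q$ at infinity. All corrections to $1/s^2$ are
exponentially small, and the first one oscillates. Relative to
hyperbolic area, the density therefore has infinitely many bumps. The
same follows for $\zeta'$ from the Riemann Hypothesis and the GUE
conjecture. For a one-parameter deformation of the derivative and a
general class of point processes, we prove that the distribution itself
has at least three modes when the parameter is large. We also show that
in every circular $\beta$-ensemble of size $N$ the density on $(0,N)$ is
singular exactly at the even integers. The bimodality of $Q$ itself is
not proved.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Speiser~\cite{Spe}, the Riemann Hypothesis (RH) can be
stated in terms of the zeros of $\zeta'$ alone. Levinson and
Montgomery~\cite{LM} made this quantitative, and the zeros of $\zeta'$
just to the right of the critical line limit what Levinson's method can
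achieve. Mezzadri~\cite{Mez} proposed to model them by the roots of
$\Lambda'$, where $\Lambda(z)=\det(zI-U)$ and $U$ is a Haar-distributed
$N\times N$ unitary matrix (the CUE).

Due\~nez et al.~\cite{D} computed both distributions and found two
bumps in each. They saw the same feature for the orthogonal ensemble
(COE) and for independent roots, and asked for its cause. In this paper
we prove three results on that question. For the CUE we exhibit an
infinite train of damped bumps. For a deformation of the derivative we
prove multimodality and identify the configurations responsible for each
mode. Finally, we show that the distance $2/N$ from the circle, which
is where the deformed distribution has its central mode, is singular in
all the circular ensembles.

\section{The zeros of $\zeta'$ and of $\Lambda'$}

Let $m(a)$ be the limiting proportion, if it exists, of the zeros
$\beta'+i\gamma'$ of $\zeta'$ with $0<\gamma'\le T$ for which
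$\beta'\le\frac12+a/\log T$. Soundararajan~\cite{Sou} conjectured that
$m$ exists, is continuous and positive, and tends to~$1$. Asymptotic
counts are known farther from the line; see Lester~\cite{Les}.

On the matrix side, choose a root $z'$ of $\Lambda'$ uniformly at random
and put
\[
 S=N(1-|z'|),\qquad F(s)=\lim_{N\to\infty}\mathbb P(S\le s),\qquad Q=F'.
\]
Mezzadri expressed the density of $z'$ through Toeplitz determinants,
and obtained $Q(s)\sim s^{-2}$ as $s\to\infty$ from the strong
Szeg\H{o} theorem. The behavior $Q(s)\sim\frac4{3\pi}\sqrt s$ at the
origin is the subject of~\cite{D}. Following a suggestion of Conrey,
Simm and Wei~\cite{SW} used Jensen's formula to recover Mezzadri's
density at fixed $|z'|<1$. They also found the integer moments of
$|\Lambda'|^2$ on the scale $1/N$; see~\cite{ACRS} for related formulas.
None of these results detects a second bump.

Our first proof starts from the same Toeplitz determinants. As
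in~\cite{SW}, it uses Jensen's formula and controls small values by the
Fourier transform. We replace Szeg\H{o}'s theorem by the exact identity
of Geronimo--Case~\cite{GC} and Borodin--Okounkov~\cite{BO}. The main
additional estimate is Lemma~\ref{lem:decay}(a), which allows the
exponentially small terms of that identity to be integrated.

\section{Statement of results}

Write $I_n$ for the modified Bessel function and $L_n^{(1)}$ for the
Laguerre polynomial, and set
\[
 c_n=\int_0^\infty e^{-u}I_n(2\sqrt u)^2\,\frac{du}{u},\qquad n\ge1.
\]

\begin{theorem}\label{thm:exp}
The limit $F$ exists and is smooth on $(0,\infty)$, and
$F(s)=1-\int_s^\infty Q$. There are entire functions $P_j$, with
$P_j(s)\ll_{j,\epsilon}e^{\epsilon s}$ for $s\ge0$, such that for every
$J\ge0$ and $\epsilon>0$,
\begin{equation}\label{eq:exp}
 Q(s)=\frac1{s^2}+\sum_{j=1}^Je^{-2js}P_j(s)
 +O\bigl(e^{-(2J+2-\epsilon)s}\bigr),\qquad s\to\infty.
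\end{equation}
They are given by \eqref{eq:Pj}, and the first is
\begin{equation}\label{eq:P1}
 P_1(s)=2\sum_{n\ge1}(-1)^nc_n\,L_{n-1}^{(1)}(2s)^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:osc}
Put $X=(2s)^{1/3}$. As $s\to\infty$,
\begin{multline}\label{eq:osc}
 s^2Q(s)=1+\frac{e^{4/3}}{2\sqrt3\,\pi}\,e^{-2s+\frac32X^2+X}\\
 \times\left\{\cos\Bigl(\tfrac{3\sqrt3}2X^2-\sqrt3\,X\Bigr)
 +O(X^{-1})\right\}.
\end{multline}
\end{theorem}

Up to a constant, $s^2Q(s)$ is the density of critical points per unit
of hyperbolic area. Mezzadri's law says that this density tends to a
constant.

\begin{corollary}\label{cor:bumps}
The function $s^2Q(s)$ has infinitely many local maxima, at least
$(\frac{3\sqrt3}{4\pi}+o(1))(2R)^{2/3}$ of them in $(0,R)$. The function
$F(s)-1+1/s$ changes sign infinitely often. Assuming RH and the GUE
conjecture, so does $m(a)-1+1/a$.
\end{corollary}

To separate the mechanisms at work for bounded $s$, consider the
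critical points of $z^M\Lambda(z)$. If the eigenvalues are $e^{ix_j/N}$
and $z=e^{iu/N}$, the nonzero critical points solve
\begin{equation}\label{eq:cot}
 \sum_j\frac1{2N}\cot\frac{x_j-u}{2N}=\frac{i\lambda}2,
 \qquad \lambda=1+\frac{2M}N .
\end{equation}
We study the limiting form of this equation. Let $\X$ be a simple
stationary point process on $\R$ of intensity $1/2\pi$. Suppose that for
some $\beta\ge0$ and $\kappa>0$:
\begin{enumerate}
\item[(i)] $\E\,|\#(\X\cap[0,R])-R/2\pi|^p\ll_pR^{p/2}$ for all
 $p,R\ge1$;
\item[(ii)] the expected number of points of $\X\cap[0,2\pi]$ whose
 right neighbor is within distance $h$ is $\sim\kappa h^{\beta+1}$ as
 $h\to0$;
\item[(iii)] for the second right neighbor, that number is
 $O(h^{\beta+2})$.
\end{enumerate}
The Poisson process and the local limits of the COE and CUE qualify,
with $(\beta,\kappa)=(0,\frac1{2\pi})$, $(1,\frac1{48})$ and
$(2,\frac1{72\pi})$. Indeed, (ii) and (iii) can be read from the
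correlation functions~\cite{Meh}. Condition (i) is classical in the
Poisson case. It holds for the CUE because the count is a sum of
independent Bernoulli variables. It then holds for the COE because
alternate points of two superposed independent COEs form a CUE.

Let $W(u)=\lim_{R\to\infty}\sum_{x\in\X,\,|x|<R}(x-u)^{-1}$, which
exists by (i), and define
\[
 \mu_\lambda(B)=\E\,\#\{u:\ W(u)=i\lambda/2,\ 0\le\Re u\le2\pi,\
 \lambda\Im u\in B\}.
\]
The ordinary derivative corresponds to $\lambda=1$. We say that a
measure has \emph{at least three modes} if there are disjoint intervals
$B_1<\dots<B_5$ of equal length such that $B_2$ and $B_4$ each have less
mass than both of their neighbors.

\begin{theorem}\label{thm:modes}
Let $B\subset(0,\infty)$ be a compact interval and let
$\lambda\to\infty$. If $2$ is interior to $B$, then
$\mu_\lambda(B)\to1$. If $B\subset(0,2)\cup(2,4)$, then
\begin{equation}\label{eq:profile}
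 \lambda^{\beta+1}\mu_\lambda(B)\longrightarrow
 2^{\beta+1}(\beta+1)\kappa\int_B|2-s|\,
 \bigl(s(4-s)\bigr)^{(\beta-1)/2}\,ds .
\end{equation}
Consequently $\mu_\lambda$ has at least three modes for all large
$\lambda$.
\end{theorem}

For the CUE the density in \eqref{eq:profile} is
$|2-s|\sqrt{s(4-s)}/3\pi$. It has maxima at $2\pm\sqrt2$ and begins with
Mezzadri's term $\frac4{3\pi}\sqrt s$. These two bumps come from close
pairs of roots, and the one at $s=2$ comes from isolated roots. The
pairing of an isolated root with a critical point in a strong external
field is well known~\cite{DH,OW,KS}. The real level sets of $W$ were
studied by Sodin~\cite{Sod}.

The value $s=2$ is also distinguished without any deformation.

\begin{theorem}\label{thm:sing}
Let $N\ge3$ and $\beta\ge0$. Let the roots $z_1,\dots,z_N$ of $\Lambda$
have density proportional to $\prod_{j<k}|z_j-z_k|^\beta$ on the unit
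circle. Then $S$ has a real analytic density on
$(0,N)\setminus2\mathbb Z$. It does not have a smooth density near any
even integer in $(0,N)$.
\end{theorem}

These results fall short of proving that $Q$ is bimodal. For large $s$
the oscillation in \eqref{eq:osc} is too weak to overcome the decay of
$1/s^2$, and Theorem~\ref{thm:modes} does not reach $\lambda=1$. We
expect the observed second bump to be the remnant of the mode at $s=2$,
but that identification is heuristic.

\section{Proof of Theorem~\ref{thm:exp}}

Fix $s>0$, let $z_1,\dots,z_N$ be the eigenvalues, and put
\[
 r=e^{-s/N},\qquad w(z)=\frac{z-r}{1-rz},\qquad
 Y_N=\sum_{j=1}^N\bigl(w(z_j)+r\bigr).
\]
Since $w(z)+r=(1-r^2)z/(1-rz)$, we have
$|Y_N|=(1-r^2)|\Lambda'(r)/\Lambda(r)|$. Also
$\E|Y_N|^2\le(1-r^2)^2\sum_kkr^{2k-2}=1$. Rotation invariance and
Jensen's formula give
\begin{equation}\label{eq:jensen}
 \E\log|Y_N|=\log\bigl(N(1-r^2)\bigr)
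 -\frac1N\,\E\sum_{\Lambda'(z')=0}\min\bigl(s,-N\log|z'|\bigr).
\end{equation}

\subsection{The characteristic function}

For $\xi\in\C$, the Heine--Szeg\H{o} identity gives
\[
 \phi_N(\xi):=\E\,e^{\xi Y_N-\overline{\xi Y_N}}=\det T_N(f),\qquad
 f=e^{\xi(w+r)-\bar\xi(\bar w+r)},
\]
where $T_N(f)$ is the $N\times N$ Toeplitz matrix with symbol $f$.
Note that $|f|=1$ on the circle.

Let subscripts denote Fourier coefficients. The identity
of~\cite{GC,BO} states that if $f=e^v$, with $v$ analytic near the
circle and $v_0=0$, then
\[
 \det T_N(f)=\exp\Bigl(\sum_{k\ge1}kv_kv_{-k}\Bigr)
 \det\Bigl(\delta_{ij}-\sum_{l\ge1}b_{i+l}\,(1/b)_{-j-l}\Bigr)_{i,j\ge N},
\]
where $b=\exp(\sum_{k<0}v_kz^k-\sum_{k>0}v_kz^k)$. In our case the first
factor is $e^{-|\xi|^2}$, and $b$ is a constant times
$\exp(-\xi w-\bar\xi\bar w)$. With $\alpha=\arg\xi$ we have
$\exp(\xi w+\bar\xi\bar w)=\sum_{n\in\mathbb Z}I_n(2|\xi|)e^{in\alpha}w^n$.
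Only $n\ge1$ contributes to the coefficients of positive index, and for
$n,k\ge1$,
\[
 (w^n)_k=\sum_{j=1}^n\binom nj(-r)^{n-j}(1-r^2)^j\binom{k-1}{j-1}r^{k-j}.
\]
If $N\to\infty$ with $ks/N\to x$, it follows that
\[
 \frac Ns(w^n)_k\longrightarrow
 \ell_n(x):=2(-1)^{n-1}e^{-x}L^{(1)}_{n-1}(2x).
\]
For $0<\delta\le\frac12$, the inequality
$|2x|^{j}/j!\le(2/\delta)^je^{\delta|x|}$ gives
\begin{equation}\label{eq:ell}
 |\ell_n(x)|\le(3/\delta)^ne^{-\Re x+\delta|x|},\qquad x\in\C .
\end{equation}
In the same way $\frac Ns|(w^n)_k|\le C^ne^{-ks/2N}$ for $N\ge s$.

Put $h_\xi=\sum_{n\ge1}I_n(2|\xi|)e^{in\alpha}\ell_n$. Let $H_{\xi,s}$
be the operator on $L^2(0,\infty)$ with kernel $h_\xi(s+x+y)$, and let
$K_{\xi,s}=H_{-\xi,s}H_{\bar\xi,s}$. Regard the two Hankel matrices in
the identity above as operators with step kernels of mesh $s/N$. They
converge in Hilbert--Schmidt norm, by dominated convergence and the
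bound $I_n(2\rho)\le e^{2\rho}\rho^n/n!$. Hence
\begin{equation}\label{eq:phi}
 \phi_N(\xi)\longrightarrow\phi(\xi,s):=e^{-|\xi|^2}\det(I-K_{\xi,s}).
\end{equation}

The right side is entire in $s$. For $s\ge0$ and complex $\sigma$ with
$|\sigma-s|\le2$, we have
\begin{align}
 \|K_{\xi,\sigma}\|_1&\ll_\delta|\xi|^2e^{10|\xi|/\delta}e^{-2(1-\delta)s},
 \label{eq:trace}\\
 |\phi(\xi,\sigma)|&\le\exp\bigl(C(1+|\xi|)^2\bigr).\label{eq:crude}
\end{align}
The first bound follows from \eqref{eq:ell}. For the second, the terms
$n\le k$ of $h_\xi$ give an operator of rank at most $k$. By
\eqref{eq:ell} with $\delta=\frac12$, the other terms have norm
$O(2^{-k}e^{14|\xi|})$. The $k$th singular value of $K_{\xi,\sigma}$ is
therefore $O(2^{-k}e^{28|\xi|})$, which gives \eqref{eq:crude}.

\subsection{Decay at large frequencies}

\begin{lemma}\label{lem:decay}
\textup{(a)} There is an absolute $c>0$ such that
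$|\phi(\xi,s)|\le\exp(-c\min(s,|\xi|)^2)$ whenever
$\min(s,|\xi|)\ge1/c$.

\textup{(b)} Given $s_0>0$ there are $c,C>0$ such that
$|\phi_N(\xi)|\le C\exp(-c|\xi|^{1/3})$ for $s\ge s_0$,
$N\ge N_0(s,s_0)$ and $|\xi|\le N^{3/2}$.
\end{lemma}

\begin{proof}
(a) We exhibit many small singular values of the contraction $T_N(f)$.
Let $k=\lfloor\min(s,|\xi|)/50\rfloor$, $n=\lfloor k/50\rfloor$ and
$\omega=-e^{-i\alpha}$. Consider
\[
 q(w)=\Bigl(\frac{1+\bar\omega w}2\Bigr)^kp(w),\qquad
 \deg p\le n,\quad\max_{|w|=1}|p(w)|=1 .
\]

To bound $\|q\|_2$ from below we may reflect the zeros of $p$ out of the
open disk. For $|a|\ge1$ we have $|0.9\omega-a|\ge(1+|a|)/20$, so then
$|p(0.9\omega)|\ge20^{-n}$. Evaluation at $0.9\omega$ gives
\begin{equation}\label{eq:qlow}
 \|q\|_2\ge\sqrt{0.19}\;0.95^k\,20^{-n}\ge0.4\,e^{-0.12k}.
\end{equation}

Let $f_0(w)=\exp(\xi w-\bar\xi/w)$, and choose $R>1$ with
$|\xi|(R-1/R)=k/5$. Then $R\le1.004$. For $w=R\omega e^{i\theta}$,
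\[
 |f_0(w)|=e^{-(k/5)\cos\theta},\qquad
 |1+Re^{i\theta}|\le(1+R)\,e^{-(1-\cos\theta)/5}.
\]
So $|f_0q|\le R^{k+n}e^{-k/5}\le e^{-0.19k}$ on $|w|=R$. If $\Pi$ is the
projection onto the Hardy space $H^2$, Parseval's identity on that
circle gives $\|\Pi(f_0q)\|_2\le e^{-0.19k}$.

The map $q\mapsto\tilde q(z)=\sqrt{1-r^2}\,q(w(z))/(1-rz)$ is unitary on
$L^2$ of the circle and maps $H^2$ onto itself. Hence
$\|\tilde q\|_2=\|q\|_2$ and $\|\Pi(f\tilde q)\|_2\le e^{-0.19k}$. Let
$\Pi_N$ project onto the polynomials of degree less than $N$. For large
$N$ we have $|w(z)|\le4$ on $|z|=r^{-1/2}$, so that
\[
 \|\tilde q-\Pi_N\tilde q\|_2\le r^{N/2}\sqrt2\;4^{k+n}\le\sqrt2\,e^{-k}.
\]
With \eqref{eq:qlow}, this shows for large $k$ that the vectors
$\Pi_N\tilde q$ span a space of dimension $n+1$ on which $T_N(f)$ has
norm at most $e^{-k/20}$. Thus $|\phi_N(\xi)|\le e^{-k^2/1000}$, and we
let $N\to\infty$.

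(b) We may assume that $|\xi|$ is large in terms of $s_0$. With
$T=T_N(f)$ we have $|\det T|^2\le\exp(-\tr(I-T^*T))$. For $h\ge2/N$,
\begin{equation}\label{eq:HS}
 \tr(I-T^*T)=\sum_k\min(|k|,N)|f_k|^2
 \ge\frac1{4\pi h}\int_{-\pi}^\pi|f(e^{i(t+h)})-f(e^{it})|^2\,dt,
\end{equation}
because $|e^{ikh}-1|^2\le\min(2|k|h,4)$. Put $\nu=\tanh(s/2N)$ and
$t=2\arctan\nu x$. Then $w=(1+ix)/(1-ix)$ and $f=e^{i\psi(x)}$, where
\[
 \psi'(x)=4|\xi|\,\frac{(1-x^2)\cos\alpha-2x\sin\alpha}{(1+x^2)^2}.
\]
On one of the half-lines $\pm x\ge2$ the two terms in the numerator do
not cancel. There $\psi'$ has constant sign, and
\[
 |\psi'(x)|\asymp A(|x|),\qquad
 A(y):=|\xi|\bigl(|\cos\alpha|\,y^{-2}+|\sin\alpha|\,y^{-3}\bigr).
\]
Take $\tau=5/s_0$ and $h=\tau\nu$, which is at least $2/N$. Define $y$ by
$A(y)=c'/\tau$, with $c'$ a small absolute constant. Then
$|\xi|^{1/3}\ll y\ll N^{3/4}$, so $\nu y$ is small. For $y\le|x|\le2y$ on
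the chosen half-line, the shift $t\mapsto t+h$ moves $x$ by $\asymp\tau$
and $\psi$ by $\asymp c'$. These $x$ correspond to a set of $t$ of
measure $\asymp\nu y$. So \eqref{eq:HS} is $\gg y\gg|\xi|^{1/3}$.
\end{proof}

The same bounds hold for the $s$-derivatives of $\phi$, up to a power of
$|\xi|$. Suppose that $|\phi(\xi,\cdot)|\le\eta$ on $[s,s+1]$, where
$\eta\ge e^{-(1+|\xi|)^2}$. By \eqref{eq:crude}, the Taylor polynomial at
$s$ of some degree $O((1+|\xi|)^2)$ approximates $\phi$ within $\eta$ on
that interval. Markov's inequality for polynomials gives
\begin{equation}\label{eq:markov}
 |\partial_s^k\phi(\xi,s)|\ll_k(1+|\xi|)^{4k}\,\eta .
\end{equation}

\subsection{The limiting density}

By \eqref{eq:phi} and tightness, $Y_N$ converges in law to a variable
$Y$. Esseen's inequality and Lemma~\ref{lem:decay}(b) give
\[
 \mathbb P(|Y_N|\le\rho)\ll\rho^2\int_{|\xi|\le1/\rho}|\phi_N(\xi)|\,d^2\xi
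 \ll\rho^2,\qquad\rho\ge N^{-3/2}.
\]
Also $\E\log^2|Y_N|\ll N^2$. This follows by averaging over rotations,
since $\log|re^{it}-a|$ is bounded in $L^2(dt)$ for $|a|\le1$. The event
$|Y_N|<N^{-3/2}$ therefore contributes $O(N^{-1/2})$ to
$\E\log|Y_N|$. Together with $\E|Y_N|^2\le1$, this proves that
$\E\log|Y_N|\to G(s):=\E\log|Y|$.

With $\gamma_E$ denoting Euler's constant,
\[
 \log|y|=-\frac{\gamma_E}2
 +\int_0^\infty\bigl(e^{-\rho^2}-J_0(2\rho|y|)\bigr)\frac{d\rho}\rho ,
\]
and the truncated integrals are $O(1+|\log|y||)$. Taking expectations,
\begin{equation}\label{eq:G}
 G(s)=-\frac{\gamma_E}2+\frac1{2\pi}\int_\C
 \bigl(e^{-|\xi|^2}-\phi(\xi,s)\bigr)\frac{d^2\xi}{|\xi|^2}.
\end{equation}
By \eqref{eq:trace}, Lemma~\ref{lem:decay}(b) and \eqref{eq:markov}, we
may differentiate under the integral as often as we like.

The expected sum in \eqref{eq:jensen}, divided by $N$, is concave in $s$
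and converges to the smooth function $\log2s-G(s)$. Its one-sided
derivatives therefore converge too. Since $-N\log|z'|=S+o(1)$ for
bounded $S$, the limit $F$ exists and
\begin{equation}\label{eq:FQ}
 F(s)=1-\frac1s+G'(s),\qquad Q(s)=\frac1{s^2}+G''(s).
\end{equation}

\subsection{Expansion for large $s$}

Recall that $\det(I-K)=\sum_j(-1)^j\tr\wedge^jK$ and
$|\tr\wedge^jK|\le\|K\|_1^j/j!$. Define
\begin{equation}\label{eq:Pj}
 G_j(s)=\frac{(-1)^{j-1}}{2\pi}\int_\C e^{-|\xi|^2}
 \tr\wedge^jK_{\xi,s}\,\frac{d^2\xi}{|\xi|^2},\qquad
 P_j(s)=e^{2js}G_j''(s).
\end{equation}
These functions are entire by \eqref{eq:ell}. The bound
$P_j(s)\ll e^{\epsilon s}$ follows from \eqref{eq:trace} and Cauchy's
estimate.

Split the integrals \eqref{eq:G} and \eqref{eq:Pj}, after
differentiation, at $|\xi|=s^{2/3}$. In the inner region
$\|K_{\xi,\sigma}\|_1\le1$ for large $s$. The terms with $j>J$ then
contribute $O(e^{-2(J+1)(1-\delta)s})$, again by \eqref{eq:trace} and
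Cauchy's estimate. In the outer region the two parts of
Lemma~\ref{lem:decay} combine to give
\[
 |\phi(\xi,\sigma)|\ll\exp\bigl(-cs^{4/3}-c|\xi|^{1/3}\bigr),
 \qquad s\le\sigma\le s+1 .
\]
By \eqref{eq:markov}, this region contributes $O(e^{-cs^{4/3}})$ to each
derivative of $G$. The same is true for each $G_j$, because of the
Gaussian factor. Hence, for $k=1,2$,
\[
 G^{(k)}(s)=\sum_{j\le J}G_j^{(k)}(s)+O\bigl(e^{-(2J+2-\epsilon)s}\bigr).
\]
With \eqref{eq:FQ}, this proves \eqref{eq:exp} and shows that
$F(s)\to1$.

Finally, $\tr K_{\xi,s}=\int_0^\infty xh_{-\xi}(s+x)h_{\bar\xi}(s+x)\,dx$
has second derivative $h_{-\xi}(s)h_{\bar\xi}(s)$. Its mean over
$\alpha$ is $\sum_{n\ge1}(-1)^nI_n(2|\xi|)^2\ell_n(s)^2$, which gives
\eqref{eq:P1}.\qed

\section{Calculation of the oscillating term}

We prove Theorem~\ref{thm:osc}. Let $y=2-t-1/t$. The addition formula
\[
 \sum_{n\in\mathbb Z}(-1)^nI_n(2\sqrt u)^2t^n=I_0(2\sqrt{uy})
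\]
shows that $(-1)^nc_n$ is the coefficient of $t^{-n}$ in
$\sum_{k\ge1}y^k/(k\,k!)$. Apply $t\,d/dt$, and note that
$ty'/y=-(1+t)/(1-t)$. We obtain
\[
 (-1)^nnc_n=\frac1{2\pi i}\oint e^{2-t-1/t}\,\frac{1+t}{1-t}\,t^{n-1}\,dt,
\]
where the contour goes once around $0$ inside the unit disk. The
Hille--Hardy formula states that for $|t|<1$,
\[
 \sum_{n\ge1}\frac{L_{n-1}^{(1)}(x)^2}{n}\,t^{n-1}
 =\frac{e^{-2xt/(1-t)}}{x\sqrt t\,(1-t)}\,I_1(Z),\qquad
 Z=\frac{2x\sqrt t}{1-t}.
\]
With $x=2s=X^3$, formula \eqref{eq:P1} becomes
\begin{equation}\label{eq:contour}
 P_1(s)=\frac1{\pi ix}\oint e^{2-t-1/t-2xt/(1-t)}\,
 \frac{1+t}{(1-t)^2}\,I_1(Z)\,\frac{dt}{\sqrt t}.
\end{equation}

Put $\sqrt t=1/v$ and $v=X\omega-1$, so that $dt/\sqrt t=-2v^{-2}dv$. Let
$\omega=e^{i\theta}$ run clockwise over the arc $\cos\theta\ge1/X$. For
large $X$ the corresponding $t$ describes an admissible closed contour.
On it $\Re Z\ge0$ and $Z\sim2X^2/\omega$. Thus $|I_1(Z)|\le|e^Z|$
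throughout, and $I_1(Z)=e^Z(2\pi Z)^{-1/2}(1+O(X^{-2}))$ away from the
ends of the arc. The total exponent is
\[
 2-v^{-2}-v^2+\frac{2x}{v+1}=X^2g(\omega)+2X\omega+1+O(X^{-2}),
 \qquad g(\omega)=\frac2\omega-\omega^2 .
\]
On the arc, $\Re g=\frac32-2(\cos\theta-\frac12)^2$. The maxima are at
$\omega_0=e^{i\pi/3}$ and its conjugate, and
\[
 g(\omega_0)=3\bar\omega_0,\qquad g'(\omega_0)=0,\qquad g''(\omega_0)=-6 .
\]
Near $\omega_0$ put $\omega=\omega_0+u/X$. The path has direction
$e^{-i\pi/6}$, and along that direction
$\int e^{-3u^2+2u}\,du=\sqrt{\pi/3}\,e^{1/3}$. By Laplace's method, the
contribution of $\omega_0$ to \eqref{eq:contour} is $1+O(1/X)$ times
\begin{multline*}
 \frac1{\pi ix}\cdot\frac{-2}{(X\omega_0)^2}
 \Bigl(\frac{X\omega_0}{4\pi x}\Bigr)^{1/2}\sqrt{\frac\pi3}\;
 e^{\frac43+3X^2\bar\omega_0+2X\omega_0}\\
 =\frac{e^{4/3}}{\sqrt3\,\pi x^2}\,e^{3X^2\bar\omega_0+2X\omega_0}.
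\end{multline*}
The other saddle contributes the complex conjugate. Adding the two and
using \eqref{eq:exp} with $J=1$ gives \eqref{eq:osc}.\qed

\medskip
For large $s$, each period of the cosine contains a point where $s^2Q>1$
and a point where $s^2Q<1$. This proves the first assertion of
Corollary~\ref{cor:bumps}. Next write \eqref{eq:osc} as
$Q(s)-s^{-2}=e^{-2s}A(s)(\cos\Psi(s)+o(1))$. Since $A'/A\to0$ and
$\Psi'\to0$, integration gives
\[
 F(s)-1+\frac1s=-\tfrac12e^{-2s}A(s)\bigl(\cos\Psi(s)+o(1)\bigr).
\]
This proves the second assertion. The third is proved in
Section~\ref{sec:zeta}.

\section{Proof of Theorem~\ref{thm:modes}}

We first bound the number of solutions by the number of nearby roots.

\begin{lemma}\label{lem:count}
Let $W$ be meromorphic, real on $\R$, and map the upper half-plane into
itself. Suppose that it has $n$ poles in $[-a,2\pi+a]$. If $\Im c>0$,
then $W(u)=c$ has at most $2(n+1)$ solutions with $0\le\Re u\le2\pi$ and
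$\Im u\le a$.
\end{lemma}

\begin{proof}
The function $(W-c)/(W-\bar c)$ is inner, and on $\R$ it equals $1$
exactly at the poles of $W$. Its argument therefore increases by at most
$2\pi(n+1)$ along $[-a,2\pi+a]$. The Blaschke factor of each solution
contributes at least $\pi$ to that increase, and the remaining inner
factor contributes a nonnegative amount.
\end{proof}

Fix $0<\eta<1/(2\beta+5)$, and put $n=\lambda^\eta$ and
$D=\lambda^{2\eta}$. Consider the event that $[-1,8]$ contains at most
$n$ points of $\X$, and that the other points contribute at most $n$ to
$|W|$ throughout $-\frac12\le\Re u\le7$, $|\Im u|\le1$. By (i) and partial
summation, both quantities have finite moments of all orders. The event
therefore fails with probability $O(\lambda^{-A})$ for every $A$. By
Lemma~\ref{lem:count} and the Cauchy--Schwarz inequality, we may ignore
its complement.

Put $v=\lambda u$, and $y_j=\lambda x_j$ for the points $x_j$ in
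$[-1,8]$. The equation $W(u)=i\lambda/2$ becomes
\[
 \sum_j\frac1{y_j-v}=\frac i2+O(n/\lambda).
\]
Divide the $y_j$ into clusters, meaning maximal runs with gaps at most
$D$. Surround the convex hull of each cluster by its open
$D/2$-neighborhood. These neighborhoods are disjoint and have diameter
$o(\lambda)$. Outside them the sum is $O(n/D)=o(1)$, so there are no
solutions there. By Rouch\'e's theorem each relevant neighborhood
contains as many solutions as points. Inside it, the other clusters
contribute $o(1)$.

We count a solution according to the position of the first point of its
cluster. This moves the ends of $[0,2\pi]$ by $o(1)$, which by
stationarity changes the expectations below by a factor $1+o(1)$.

\emph{One point $y$.} The solution is $v=y+2i+o(1)$. By (ii), the
expected number of such clusters tends to $1$.

\emph{Two points.} After a translation they are $\pm a$. The equation
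$2v/(a^2-v^2)=i/2+o(1)$ becomes
\[
 v^2-4iv-a^2=o(|v|).
\]
The left side has roots $v_\pm=2i\pm\sqrt{a^2-4}$. For $a\le10$,
Rouch\'e's theorem shows that the two solutions are $v_\pm+o(1)$,
uniformly in $a$. For $a>10$ we have $\max|v-v_\pm|\gg|v|$, so every
solution is again within $o(1)$ of $v_+$ or $v_-$. The heights are thus
$2+o(1)$ if $a\ge2$, and $2\pm\sqrt{4-a^2}+o(1)$ if $a<2$.

\emph{Three or more points.} By (iii), the expected number of points in
such clusters is $O(n(D/\lambda)^{\beta+2})=o(\lambda^{-\beta-1})$.

These three cases give the first assertion. They also show that a height
$s\in(0,2)\cup(2,4)$ arises, up to negligible contributions, from a gap
of $\X$ of length $(2\sqrt{s(4-s)}+o(1))/\lambda$. Condition (ii) now
gives \eqref{eq:profile}.

The density in \eqref{eq:profile} is positive at $1$ and $3$, and tends
to $0$ at $2$. Choose $\epsilon$ small, and take sufficiently short
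intervals centered at $1$, $2-\epsilon$, $2$, $2+\epsilon$ and $3$. They
exhibit three modes.\qed

\section{The Riemann zeta-function}\label{sec:zeta}

Let $\X$ be the sine process of intensity $1/2\pi$, and put
$\Phi(u)=\lim_R\prod_{x\in\X,\,|x|<R}(1-u/x)$. By the GUE conjecture we
mean that $\{(\gamma-t)\log T\}$ converges in law to $\X$, where $t$ is
uniform on $[0,T]$ and $\gamma$ runs over the ordinates of the zeros.
Assuming this and RH, we show that $m=F$. That completes the proof of
Corollary~\ref{cor:bumps}.

Chhaibi, Najnudel and Nikeghbali~\cite{CNN} proved that
$e^{-iu/2}\Lambda(e^{iu/N})/\Lambda(1)$ converges in law to $\Phi(u)$,
locally uniformly on $\C$. Under our assumptions, Sodin~\cite{Sod} proved
the same for Riemann's xi-function. By Stirling's formula his result
reads
\[
 e^{iu/2}\,\frac{\zeta(\frac12+it+iu/\log T)}{\zeta(\frac12+it)}
 \longrightarrow\Phi(u).
\]
By Hurwitz's theorem, the rescaled zeros of $\Lambda'$ and of $\zeta'$
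converge in law to those of $\Phi'+\frac i2\Phi$ and of
$\Phi'-\frac i2\Phi$. These two sets are complex conjugates.

It remains to check that the counts in bounded boxes are uniformly
integrable. For $\Lambda'$ this follows from Lemma~\ref{lem:count},
applied to \eqref{eq:cot}. For $\zeta'$ the counterpart of that lemma is
the inequality of Zhang~\cite{Zha}: on RH, for consecutive distinct
ordinates $\gamma<\gamma^+$,
\[
 \sum_{\beta'>1/2}\int_\gamma^{\gamma^+}
 \frac{(\beta'-\frac12)\,dt}{(\beta'-\frac12)^2+(t-\gamma')^2}
 \le\pi+O(\gamma^+-\gamma).
\]
The zeros of $\zeta'$ high on the critical line are multiple zeros of
$\zeta$. The count in a box is therefore $O(1+n)$, where $n$ is the
number of zeros of $\zeta$ in an interval of length $O(1/\log T)$. By
Fujii's estimate (see~\cite{Sod}), $n$ has bounded mean square.

So both expected counts converge to the same limit, for all but
countably many heights $a$ of the box. Since $F$ is continuous,
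monotonicity gives $m(a)=F(a)$ for every $a>0$.\qed

\section{Appendix: Critical points and Pearson's random walk}

We prove Theorem~\ref{thm:sing}. The change of variables below is akin
to the conformal barycenter of Douady and Earle~\cite{DE}, and to its use
for sampling polygons by Cantarella and Schumacher~\cite{CS}.

For $|a|<1$ write $z_j=(a-w_j)/(1-\bar aw_j)$, with $|w_j|=1$. Then
\[
 \frac1{a-z_j}=\frac{\bar w_j-\bar a}{1-|a|^2}.
\]
So $\Lambda'(a)=0$ exactly when $a=\frac1N\sum_jw_j$. Configurations of
roots with a marked critical point in the open disk thus correspond
bijectively to walks with $N$ unit steps, not all equal. Moreover
\[
 S=N-|w_1+\dots+w_N| .
\]
Make this substitution in the Kac--Rice formula
\[
 \E\sum_{z'}g(z')=\int g(a)\,
 \E\bigl[\,|(\Lambda'/\Lambda)'(a)|^2\,
 \delta\bigl((\Lambda'/\Lambda)(a)\bigr)\bigr]\,d^2a,
\]
and integrate over $a$. We find that the walk has density proportional to
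\begin{equation}\label{eq:walk}
 \frac{|\sum_j(w_j-a)^2|^2}{(1-|a|^2)^2}\,
 \prod_j\Bigl(\frac{1-|a|^2}{|w_j-a|^2}\Bigr)^{1+\beta(N-1)/2}
 \prod_{j<k}|w_j-w_k|^\beta,
\end{equation}
where now $a=\frac1N\sum_jw_j$.

Suppose $0<S<N$, and write $w_j=e^{i\theta_j}$ and $\alpha=\arg a$. Then
$\partial S/\partial\theta_j=\sin(\theta_j-\alpha)$. At a critical point
of $S$, some number $k<N/2$ of the steps equal $-e^{i\alpha}$ and the
rest equal $e^{i\alpha}$, so that $S=2k$. Elsewhere define
\[
 V=\frac1\Sigma\sum_j\sin(\theta_j-\alpha)\frac{\partial}{\partial\theta_j},
 \qquad\Sigma=\sum_j\sin^2(\theta_j-\alpha).
\]
This field is real analytic, and $VS=1$. Furthermore
\[
 V\log|w_j-w_k|=\frac{\cos(\theta_j-\alpha)+\cos(\theta_k-\alpha)}{2\Sigma}
\]
is analytic even across the diagonals. The flow of $V$ therefore
multiplies the last factor of \eqref{eq:walk} by an analytic function,
and the other factors are analytic. Transporting a compact regular level
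set of $S$ along this flow shows that the density is analytic away from
the even integers.

Now let $0<2k<N$, and let $\chi$ be a smooth cutoff equal to $1$ near
$2k$, with small support. We show that $\E\,\chi(S)e^{i\tau S}$ decays
only like a power of $\tau$. Integration by parts with $V$ localizes the
integral to the critical circles, which contribute equally by symmetry.

Near one of them write the steps as $e^{ix_j}$ and $-e^{iy_l}$, with
$x\in\R^{N-k}$ and $y\in\R^k$. Since $N\ne2k$, we can factor out rotations
by imposing $\sum x_j=\sum y_l$. Then
\[
 S=2k+\tfrac12\bigl(|x|^2-|y|^2\bigr)+\text{higher order terms}.
\]
At the critical point $|\sum_j(w_j-a)^2|=4k(N-k)/N\ne0$. So
\eqref{eq:walk} is a smooth positive function times
$|\Delta(x)\Delta(y)|^\beta$, where $\Delta$ is the Vandermonde product.

Rescale $x$ and $y$ by $\tau^{-1/2}$. Repeated integration by parts with
$V$ bounds the contribution of the rescaled region $|x|+|y|\asymp R$ by
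any negative power of $R$, uniformly in $\tau$. Hence
\[
 \E\,\chi(S)e^{i\tau S}=e^{2ik\tau}\tau^{-d/2}\bigl(C\,\mathcal I+o(1)\bigr),
 \quad d=N-1+\beta\binom k2+\beta\binom{N-k}2 .
\]
Here $C>0$, and $\mathcal I$ is the oscillatory integral of
$e^{i(|x|^2-|y|^2)/2}|\Delta(x)\Delta(y)|^\beta$ over the hyperplane.

Separate $x$ and $y$ into their common sum $p$ and their deviations from
their means. The variable $p$ has phase
$\frac12p^2(\frac1{N-k}-\frac1k)$, which is nondegenerate. So
$\mathcal I$ is a product of at most three integrals, each with a
definite quadratic phase and a nonnegative homogeneous weight. Rotating
the radial variable by $\pm\pi/4$ turns each into a unimodular multiple
of a positive Gaussian integral. Thus $\mathcal I\ne0$, and the density
is not smooth at $2k$.\qed

\end{document}
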